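\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmpowers}{Theorem~\ref{thm:powers}}
\newtheorem*{thmfew}{Theorem~\ref{thm:few}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Read}{Read}

\title{\bf Powers of polygons as projections\\ of polytopes with few facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
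We prove that extension complexity is not additive under Cartesian products, even up to a constant factor. For every $\eps>0$ there are $n$-gons $P$ such that $\xc(P^k)$ lies between $k^{1/2-\eps}\xc(P)$ and $k^{1/2+\eps}\xc(P)$, for all $k$ between a power of $\log n$ and a power of $n$. It follows that there are polytopes $Q$ with $\xc(Q\times Q)\le(\sqrt2+\eps)\xc(Q)$.
\end{abstract}

\section{Introduction}

The \emph{extension complexity} $\xc(P)$ of a polytope $P$ is the least number of facets of a polytope that projects onto $P$. Equivalently, it is the least number of inequalities in a linear description of $P$, when equations and auxiliary variables are free. Writing two descriptions side by side gives
\[
\xc(P\times Q)\le\xc(P)+\xc(Q),\qquad\text{and so}\qquad \xc(P^k)\le k\xc(P).
\]
The factors of a product have no variable in common, and one may expect that nothing is gained by describing them together.

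Whether equality always holds was asked at a Dagstuhl seminar in 2013~\cite{Dag}; see also~\cite{Weltge}. Grande, Padrol and Sanyal conjectured that it does~\cite{GPS}, and Tiwary, Weltge and Zenklusen proved it when one factor is a pyramid~\cite{TWZ}. Exact additivity was refuted in November 2026. Liu~\cite{Liu} credits a counterexample to an AI-generated manuscript distributed by Shitov, and shows that the savings can be unbounded. We quote these two results only in qualitative form, and do not use them.

Our subject is the \emph{direct sum problem}: is there a constant $c>0$ such that $\xc(P^k)\ge c\,k\xc(P)$ for all $P$ and $k$? To our knowledge this has remained open. The answer is negative already for polygons, and for our examples we find the exponent of $k$.

\begin{thmpowers}
For every $\eps>0$ there is a $\gamma>0$ such that, for arbitrarily large $n$, some $n$-gon $P$ satisfies
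\[
k^{1/2-\eps}\xc(P)\le\xc(P^k)\le k^{1/2+\eps}\xc(P)
\qquad\text{whenever }(\log n)^{1/\gamma}\le k\le n^{\gamma}.
\]
\end{thmpowers}

A pigeonhole argument carries the saving over to any fixed number of factors.

\begin{thmfew}
For every integer $r\ge2$ and every $\eps>0$ there is a polytope $Q$, a power of a polygon, with $\xc(Q^r)\le(\sqrt r+\eps)\xc(Q)$. In particular, $\xc(Q\times Q)<1.42\xc(Q)$ for some $Q$.
\end{thmfew}

Our construction resembles the way in which Padrol and Pfeifle~\cite{PP} obtain a heptagon as a section of a polytope with six vertices. (That heptagons have extension complexity at most six was found independently by Shitov~\cite{Sh1}.) They put three vertices on each side of a plane. These span nine crossing segments, of which seven give the vertices of the heptagon and two meet the plane harmlessly inside it. Thus one pays for two lists, and the data are carried by \emph{pairs} of their members. Larger polygons are cut into blocks, which are glued by taking convex hulls. Stronger bounds for a single polygon followed in~\cite{Sh2,KSZ}.

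We too cut a polygon into blocks and store it in pairs, each formed by a row and a column of a table. The new step is to let all $k$ factors use the same rows and columns. For Boolean circuits, sharing of this kind is Uhlig's mass production~\cite{Uhlig}, and the use of codes for it also underlies batch codes~\cite{IKOS}. Those schemes do not directly give linear programs. They choose how to answer one request by looking at the others, and in a linear program the others may be fractional. In our scheme a request always reads the same cells. The other requests can erase some of its answers, but cannot falsify any.

By Yannakakis' theorem~\cite{Yan}, $\xc(P)$ is the nonnegative rank of the slack matrix of~$P$, which lists the values of the facet inequalities at the vertices. So Theorem~\ref{thm:powers} also gives nonnegative matrices $M$ of rank three for which the matrix with rows $(v_1,\dots,v_k)$, columns $(i,f)$ and entries $M_{v_i,f}$ has nonnegative rank at most $k^{1/2+\eps}$ times that of $M$.

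\subsection{Notation}

Throughout, $m$ is a large integer and $N=2^m$. An \emph{address} is an element of $\{0,1\}^m$. We write $\pi(x)=(x,x^2)$, and $|y|$ for the number of ones in a binary vector $y$. We use the gluing lemma of~\cite[Section~4]{PP},
\begin{equation}\label{eq:glue}
\xc\big(\conv(P_1\cup P_2)\big)\le\xc(P_1)+\xc(P_2),
\end{equation}
for polytopes of positive dimension. We also use Hoeffding's inequality: a sum of $n$ independent uniform signs is at least $s\ge0$ with probability at most $\exp(-s^2/(2n))$.

\section{The extension complexity of a single factor}

This section introduces our polygons, reduces their powers to a question about circuits, and treats the case $k=1$ as a model for the general one.

For an address $t$, put $z_0(t)=0$ and $z_p(t)=(2t_p-1)(z_{p-1}(t)+2^{p-2})$ for $1\le p\le m$. By induction, $z_p$ ranges over the $2^p$ elements of $\mathbb Z+\frac12$ of absolute value less than $2^{p-1}$, and it is positive exactly when $t_p=1$. In particular, $z:=z_m$ is injective. Let $\delta=1/(2N)$.

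\begin{definition}
For a set $A$ of addresses, $P_A$ is the polygon with vertices $\pi(z(t)\pm\delta)$ for all addresses $t$, and $\pi(z(t))$ for $t\in A$. We write $P_{\rm all}$ when $A=\{0,1\}^m$.
\end{definition}

The polygon $P_A$ has between $2N$ and $3N$ vertices. Let $\ell_t$ be the affine function with $\ell_t(\pi(x))=(x-z(t))^2-\delta^2$. The line $\ell_t=0$ joins the two neighbors of $\pi(z(t))$ in $P_{\rm all}$, so
\begin{equation}\label{eq:cut}
P_A=\{x\in P_{\rm all}\mid \ell_t(x)\ge0\text{ for all }t\notin A\}.
\end{equation}

First we attach to each vertex its address. We use the folding construction of~\cite{BN,FRT}, with variables that record the folds.

\begin{lemma}\label{lem:fold}
There is a polytope $F\subset P_{\rm all}\times[0,1]^m\times[0,1]$ with $\xc(F)=O(m)$ such that, for every address $t$,
\begin{enumerate}
\item[(i)] $F$ contains $(\pi(z(t)\pm\delta),t,0)$ and $(\pi(z(t)),t,1)$;
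\item[(ii)] every $(x,b,\lambda)\in F$ satisfies $\ell_t(x)\ge\frac12\|b-t\|_1-\delta^2\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the constraints $\zeta_0=q_0=0$, $q_m\le(N-1)^2/4$ and, for $1\le p\le m$,
\begin{gather*}
0\le b_p\le1,\qquad f_p^+\ge b_p/2,\qquad f_p^-\ge(1-b_p)/2,\\
f_p^++f_p^-=\zeta_{p-1}+2^{p-2},\qquad \zeta_p=f_p^+-f_p^-,\qquad
q_p=q_{p-1}+2^{p-1}\zeta_{p-1}+4^{p-2}.
\end{gather*}
Let $G$ be the projection of this polytope to the coordinates $(\zeta_m,q_m,b)$. Taking $b=t$, $\zeta_p=z_p(t)$ and $q_p=\zeta_p^2$ shows that $(\pi(z(t)),t)\in G$.

Given $y\in\RR$, put $y_m=y$, $y_{p-1}=|y_p|-2^{p-2}$ and $S_p=q_p-2y_p\zeta_p+y_p^2$. The equations give
\[
S_0=y_0^2,\qquad S_p-S_{p-1}=2f_p^+(|y_p|-y_p)+2f_p^-(|y_p|+y_p)\ge0 .
\]
If $y$ is an integer, then $y_0\in\mathbb Z+\frac12$, and so $S_m\ge\frac14$. These inequalities and the bound on $q_m$ include all edge inequalities of the polygon with vertices $\pi(z(t))$. Hence $(\zeta_m,q_m)$ lies in that polygon.

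If $y=z(t)$, then $y_p=z_p(t)$, and the $p$th increment is at least $|b_p-t_p|$. Hence $S_m\ge\|b-t\|_1$. Also $S_m\ge|\zeta_m-y|$, since this holds at the vertices of the polygon.

For $w\in\{-1,0,1\}$ let $\tau_w$ be the affine map with $\tau_w(\pi(x))=\pi(x+w\delta)$, and let $G_w=\{(\tau_w(x),b,1-w^2)\mid(x,b)\in G\}$. With $y=z(t)$ we get
\[
\ell_t(\tau_w(\zeta_m,q_m))=S_m+2w\delta(\zeta_m-y)-\delta^2(1-w^2)\ge\tfrac12\|b-t\|_1-\delta^2(1-w^2).
\]
So (ii) holds on each $G_w$. Since $\|b-t\|_1$ is affine on $[0,1]^m$, it holds on their convex hull $F$, and $\xc(F)=O(m)$ by~\eqref{eq:glue}.
\end{proof}

It remains to force $\lambda$ to be small when $b$ is close to an address outside $A$.

A \emph{circuit} on $k$ addresses has $2km$ inputs, one for each address bit and one for its negation. We call these the \emph{literals}. Its gates are ANDs and ORs of any fan-in, and an empty OR is $0$. Its \emph{cost} is the number of wires that enter AND gates. The \emph{weight} of a node is the number of directed paths from the inputs to it.

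An assignment of zeros and ones to the literals \emph{holds $t$ in place $i$} if the $2m$ literals of the $i$th address take their values at $t$. Nothing is required of the other literals; a bit and its negation may both be~$1$.

\begin{definition}
A \emph{$k$-fold test} for $A$ is a circuit with outputs $o_1,\dots,o_k$, each of weight at most $N^2$, such that:
\begin{enumerate}
\item[(T1)] if an assignment holds addresses $u_1,\dots,u_k$ in the $k$ places and $u_i\in A$, then $o_i=1$;
\item[(T2)] if an assignment holds an address $t\notin A$ in place $i$, then $o_i=0$.
\end{enumerate}
\end{definition}

Condition (T2) is a form of hazard-freeness~\cite{IKL}. The translation of gates into inequalities below is standard, and for $k=1$ the error estimate is close to one of Hrube\v s~\cite{Hrubes}.

\begin{proposition}\label{prop:test}
If $A$ has a $k$-fold test of cost $C$, then $\xc(P_A^k)\le2C+O(km)$.
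\end{proposition}

\begin{proof}
Take points $(x_i,b_i,\lambda_i)\in F$ for $1\le i\le k$, and give the literals the real values $b_{i,p}$ and $1-b_{i,p}$. Introduce a variable for each gate. An OR gate must equal the sum of its inputs. An AND gate must be nonnegative and at most each of its inputs. Finally, require $\lambda_i\le o_i$. This uses at most $2C+O(km)$ inequalities, and we claim that the projection to $(x_1,\dots,x_k)$ is $P_A^k$.

Lift a vertex of $P_A^k$ by Lemma~\ref{lem:fold}(i), and give each AND gate its truth value. Every node then has a nonnegative integer value, which is positive exactly when the node is true. By (T1) all constraints hold.

Conversely, take any solution, an index $i$ and an address $t\notin A$. Call a node \emph{dead} if it is false under the assignment that holds $t$ in place $i$ and sets all other literals to $1$. A dead literal has value $|b_{i,p}-t_p|$ for some $p$. All inputs of a dead OR gate are dead, and so is some input of a dead AND gate. By induction, the value of a dead node is at most its weight times $\|b_i-t\|_1$. Now (T2) gives $\lambda_i\le N^2\|b_i-t\|_1$, and Lemma~\ref{lem:fold}(ii) gives $\ell_t(x_i)\ge0$. Hence $x_i\in P_A$ by~\eqref{eq:cut}.
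\end{proof}

\begin{corollary}\label{cor:one}
For every $A$ we have $\xc(P_A)=O(m\sqrt N)$.
\end{corollary}

\begin{proof}
Split the address into two nearly equal parts. Let $\Row(x)$ and $\Col(y)$ be the ANDs of literals that recognize the values $x$ and $y$ of these parts. Then
\begin{equation}\label{eq:table}
\bigvee_x\Big(\Row(x)\wedge\bigvee_{y:\,(x,y)\in A}\Col(y)\Big)
\end{equation}
is a $1$-fold test of cost $O(m\sqrt N)$.
\end{proof}

Tables like~\eqref{eq:table} go back to Lupanov~\cite{Lup}. The corollary also follows, without the factor $m$, from the bound for cyclic polygons in~\cite{KSZ}. We need its proof as a pattern: only rows and columns are paid for, and the cells are free.

\section{The complexity of powers of polygons}

We now build a $k$-fold test whose table has about $\sqrt{kN}$ rows and columns. First we encode each block of $A$ so that it survives erasures. Then we place the encoded blocks in the table so that each of them can erase only a small part of any other.

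Fix $0<\eps\le\frac1{10}$. Implied constants may depend on $\eps$, but on nothing else. We assume that
\[
m\le k\le N^{\gamma},
\]
where $\gamma>0$ is small enough and $m$ is large enough in terms of $\eps$. In particular, each quantity of the form $k^{O(1)}$ below is at most $\sqrt N$.

\subsection{An encoded block}

Let $\nu$ be a power of two with $\log8/\log(8\nu)\le\eps/4$. Let $d$ be the least integer for which $L:=(8\nu)^d\ge k^3$. Then
\begin{equation}\label{eq:L}
k^3\le L\le k^4,\qquad 8^d\le k^\eps .
\end{equation}

By Hoeffding's inequality, a Hamming ball of radius $2\nu$ contains at most a fraction $\exp(-\nu)$ of $\{0,1\}^{8\nu}$. Gilbert's greedy choice therefore gives a map $E\colon\{0,1\}^\nu\to\{0,1\}^{8\nu}$ whose values have pairwise distances greater than $2\nu$. As in a product code, we encode a binary array of shape $\nu\times\dots\times\nu$ by applying $E$ to all lines in direction $1$, then to all lines in direction $2$, and so on up to direction $d$. This turns $\nu^d$ bits into $L$ bits.

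A circuit will represent a bit $\sigma$ by two wires $r^0,r^1$. We call the pair \emph{honest} if $r^{1-\sigma}=0$, and \emph{erased} if $r^\sigma=0$.

\begin{lemma}\label{lem:decode}
There is a circuit, with cost and weights $k^{O(1)}$, that reads the literals of a position in the original array and $L$ pairs for the encoded bits, and outputs a pair for the bit at that position. If all input pairs are honest, so is the output. If moreover fewer than $k^{-\eps}L$ of them are erased, the output is not erased.
\end{lemma}

\begin{proof}
Consider first one line. The output $r^\sigma$ is an OR over all words $w\in\{0,1\}^\nu$, positions $\iota$ with $w_\iota=\sigma$, and sets $J$ of $6\nu$ coordinates. The corresponding term is the AND of the literals that recognize $\iota$ and the wires $r_j^{E(w)_j}$ for $j\in J$. If the inputs are honest and this term is true, then $E(w)$ agrees with the true codeword on $J$, so $w$ is the true word. Hence the output is honest. It is erased only if more than a quarter of the inputs are.

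Apply this circuit to every line in direction $d$. We obtain honest pairs for the encoding of the required $(d-1)$-dimensional slice of the original array, and the fraction of erased pairs has grown by a factor of at most $4$. After $d$ rounds one pair is left, and the erased fraction is less than $4^dk^{-\eps}\le1$. The circuit has $O(L)$ gates, bounded fan-in and depth $2d=O(\log k)$, which gives the bounds on cost and weight.
\end{proof}

We use the first $d\log_2\nu$ bits of an address as a position in an array, and call the remaining bits its \emph{block}. The indicator function of $A$ assigns an array, and hence $L$ encoded bits, to each block.

\subsection{Layouts of a table}

Put $h=\lceil14\eps^{-2}\ln k\rceil$, and let $D$ be the largest even integer with
\begin{equation}\label{eq:D}
2(1-\eps)^2h^2/D\ge(1+2\eps)\ln k .
\end{equation}
Then $D=\Theta(\log k)$ and $h/D\le\eps^2$. Define
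\begin{align*}
V&=\{v\in\FF_2^D\mid |v|=D/2-h\},\\
W&=\{(v,e)\in V\times\FF_2^D\mid |e|=h,\ \text{$v$ and $e$ have disjoint supports}\}.
\end{align*}
Each $v\in V$ has $I=\binom{D/2+h}{h}$ partners $e$, which we number in any order. The entropy bound for binomial coefficients gives, with $\xi=h/D$,
\begin{equation}\label{eq:V}
\frac{\#V}{2^D}\ge\frac{\exp(-2D\xi^2(1+2\xi^2))}{D+1}\ge k^{-1-5\eps}.
\end{equation}
The last step uses the maximality of $D$ and $(1+2\eps)(1+2\eps^4)/(1-\eps)^2<1+5\eps$.

Let $S=\lfloor\log_2\#W\rfloor\le2D$. Since $\gamma$ is small, we can write each block as $T=(c,s,\rho)$ with $c\in\FF_2^D$, $s\in\FF_2^S$ and $\rho\in\FF_2^R$, where
\begin{equation}\label{eq:N}
N=\nu^d\,2^{D+S+R}.
\end{equation}

The \emph{rows} $(a,x)$ and the \emph{columns} $(g,y)$ of our table are both indexed by $\FF_2^D\times\{0,1\}^\mu$, where $2\mu$ is the least even integer not smaller than $\log_2L+R+\lceil\log_2I\rceil$. We call $a$ and $g$ their \emph{groups}. A \emph{cell} is a pair $(a,x;g,y)$ of a row and a column with $g\in a+V$.

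\begin{definition}
A \emph{layout} consists of linear maps $H_j\colon\FF_2^{D+R}\to\FF_2^S$ and injections $\varphi_j\colon\FF_2^S\to W$, for $1\le j\le L$. For a block $T=(c,s,\rho)$, put
\[
\omega_j(T)=(v,e)=\varphi_j\big(s+H_j(c,\rho)\big).
\]
The \emph{$j$th cell of $T$} is $(c+e,\,x;\ c+e+v,\,y)$. Here the concatenation $xy$ lists in binary the index $j$, the string $\rho$ and the number of $e$ among the partners of $v$, padded with a zero if necessary.
\end{definition}

\begin{lemma}\label{lem:size}
In any layout, different pairs $(T,j)$ have different cells. The number $K=2^{D+\mu}$ of rows satisfies $K^2\le8k^{1+6\eps}N$.
\end{lemma}

\begin{proof}
The two groups of a cell determine $v$. The string $xy$ then gives $j$, $\rho$ and $e$, the row group gives $c$, and the injectivity of $\varphi_j$ gives $s$.

We have $2^{2\mu}\le4L\,2^RI$ and $I\cdot\#V<2^{S+1}$. With~\eqref{eq:N} this yields $K^2\le8\cdot8^dN\,2^D/\#V$. Now apply \eqref{eq:L} and~\eqref{eq:V}.
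\end{proof}

To read a cell in row group $a$, we shall switch off all other rows of that group, and all other columns whose group lies in $a+V$. This suggests the following notion. Put $\theta=k^{-1-\eps}$.

\begin{definition}
A cell with row group $a$ \emph{spoils} every other cell whose row group is $a$ or whose column group lies in $a+V$. A layout is \emph{good} if for any two blocks $T,U$, possibly equal, fewer than $\theta L$ cells of $U$ are spoiled by cells of $T$.
\end{definition}

\begin{proposition}\label{prop:circuit}
Given a good layout, every set $A$ has a $k$-fold test of cost $O(mK)+k^{O(1)}$.
\end{proposition}

\begin{proof}
Store the $j$th encoded bit of each block in its $j$th cell, which Lemma~\ref{lem:size} allows. For an address $u$, write $(a_j,x_j;g_j,y_j)$ for the $j$th cell of its block.

Fix $j$, and consider any condition on $a_j$, $g_j$ and one bit of $x_jy_j$. It depends only on $c$, on $s+H_j(c,\rho)$ and on at most one bit of $\rho$. These are $O(\log k)$ parities of bits of $u$. A parity and its negation have formulas of size $O(m^2)$ in the literals. Substituting them into a disjunctive normal form, we obtain a formula of size $k^{O(1)}$ for the condition.

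For all groups $a,g$, all $1\le p\le\mu$ and all $\beta\in\{0,1\}$, form the gates
\begin{align*}
X(a,p,\beta)&=\bigwedge_{i,j}\big[a\ne a_j\ \text{ or }\ x_{j,p}=\beta\big]_i,\\
Y(g,p,\beta)&=\bigwedge_{i,j}\big[g\notin a_j+V\ \text{ or }\ (g=g_j\text{ and }y_{j,p}=\beta)\big]_i,
\end{align*}
where $[\,\cdot\,]_i$ is the formula for the condition in the literals of the $i$th address. Following~\eqref{eq:table}, put
\begin{gather*}
\Row(a,x)=\bigwedge_pX(a,p,x_p),\qquad \Col(g,y)=\bigwedge_pY(g,p,y_p),\\
\Read^\sigma(a)=\bigvee_x\Big(\Row(a,x)\wedge\bigvee_{(g,y):\ (a,x;g,y)\text{ stores }\sigma}\Col(g,y)\Big),\\
r^\sigma_{i,j}=\bigvee_a\big([a_j=a]_i\wedge\Read^\sigma(a)\big).
\end{gather*}
For each $i$, feed the $L$ pairs $(r^0_{i,j},r^1_{i,j})$ and the position bits of the $i$th address into the circuit of Lemma~\ref{lem:decode}. Let $o_i$ be its output wire $r^1$.

Suppose that an assignment holds $u$ in place $i$, and let $(a,x;g,y)$ be the $j$th cell of the block of $u$. Whatever the other literals are, all rows of group $a$ other than $(a,x)$ are false. So are all columns with group in $a+V$ other than $(g,y)$. Hence $r^\sigma_{i,j}$ is true if and only if this cell stores $\sigma$ and its row and column are true. In particular all $L$ pairs are honest, and (T2) follows from Lemma~\ref{lem:decode}.

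Suppose now that the assignment holds an address in every place. The row and the column of our cell are then true unless it is spoiled by a cell of one of the $k$ requested blocks. (A second request for the same cell switches off neither of them.) Since the layout is good, fewer than $k\theta L=k^{-\eps}L$ of the $L$ pairs are erased. This gives (T1).

The gates $\Row$, $\Col$ and $\Read$ cost $O(\mu K)=O(mK)$, and all the others together cost $k^{O(1)}$. Between the formulas and the decoder, the successive fan-ins are at most $kL$, $\mu$, $K$, $2$, $2^\mu$, $2$ and $2^D$. Hence each output has weight at most $K^2k^{O(1)}\le N^2$.
\end{proof}

\subsection{The table has a good layout}

One cell already switches off a fraction of the columns that is close to $1/k$, and a block has $L\ge k^3$ cells. Good layouts exist because the row groups $c+e$ of a block are close to each other, so that together they switch off little more than one of them does. The column groups $c+e+v$, on the other hand, are spread over a whole middle layer of the cube. Hamming layers play related roles in Ruzsa's niveau sets~\cite{Ruzsa} and in constructions of induced matchings; compare~\cite{AMS}.

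\begin{proposition}\label{prop:good}
There is a good layout.
\end{proposition}

\begin{proof}
Choose all $H_j$ and $\varphi_j$ independently and uniformly at random, and fix blocks $T,U$. The pairs $(\omega_j(T),\omega_j(U))$ are independent for different $j$, and each of their entries is uniform in $W$.

If $T\ne U$, the two arguments of $\varphi_j$ coincide with probability $0$ or $2^{-S}\le2/\#W$, according to whether or not the blocks have the same $(c,\rho)$. This event is independent of $\omega_j(T)$. When the arguments differ, $\omega_j(U)$ is uniform among the remaining elements of $W$. So, given $\omega_j(T)$, no value of $\omega_j(U)$ has probability greater than $2/\#W$.

Suppose that cells of $T$ spoil at least $\theta L$ cells of $U$, and put $r=\lceil\theta L/3\rceil$. We claim that there is a set $J$ of $r$ cells of $U$, each spoiled by a cell of $T$ outside $J$. This is clear if $T\ne U$. If $T=U$, draw an arc from each spoiled cell to one cell that spoils it. A loopless digraph with outdegrees at most one is $3$-colorable, and we take $J$ among the spoiled cells of one color.

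Fix the indices of $J$, and condition on $\omega_j(T)$ for all cells of $T$ outside $J$. The cells in $J$ remain independent. By Lemma~\ref{lem:overlap} below and the bound $2/\#W$, each is spoiled by one of the conditioned cells with probability at most $\theta/20$. Hence the pair $(T,U)$ violates the definition with probability at most
\[
\binom Lr\Big(\frac\theta{20}\Big)^r\le\Big(\frac{3L\theta}{20r}\Big)^r\le2^{-r}.
\]
There are at most $2^{2m}$ pairs of blocks, and $r\ge k^{2-\eps}/3>2m$.
\end{proof}

In the missing estimate, $c$ stands for the sum of the first components of $T$ and $U$.

\begin{lemma}\label{lem:overlap}
Let $c\in\FF_2^D$, and let $\mathcal E$ be a set of at most $L$ vectors, each with $h$ ones. If $(v,e)$ is uniform in $W$, then
\[
\Pr\big(c+e\in\mathcal E\ \text{ or }\ c+e+v\in\mathcal E+V\big)\le\theta/40 .
\]
\end{lemma}

\begin{proof}
Let $y$ be uniform in $\FF_2^D$. If $y\in e'+V$ with $e'\in\mathcal E$, then
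\[
|y|\le D/2-(1-\eps)h\qquad\text{or}\qquad |y|-|y+e'|>\eps h .
\]
The first event does not involve $e'$, and has probability at most $k^{-1-2\eps}$ by Hoeffding's inequality and~\eqref{eq:D}. The difference in the second is a sum of $h$ independent signs, so that event has probability at most $\exp(-\eps^2h/2)\le k^{-7}$. Thus $\mathcal E+V$ has density at most $k^{-1-2\eps}+Lk^{-7}$.

By symmetry, $e+v$ is uniform among the vectors with $D/2$ ones, of which there are at least $2^D/(D+1)$. Likewise, $e$ is uniform among $\binom Dh\ge2^h\ge k^7$ vectors. The probability in the statement is therefore at most
\[
(D+1)k^{-1-2\eps}+(D+2)Lk^{-7},
\]
and this is $o(\theta)$ because $D=O(\log k)$ and $L\le k^4$.
\end{proof}

\subsection{The extension complexity of the powers}

Propositions~\ref{prop:test}, \ref{prop:circuit} and~\ref{prop:good}, together with Lemma~\ref{lem:size}, give our upper bound.

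\begin{corollary}\label{cor:upper}
For every $A$ and $m\le k\le N^\gamma$ we have $\xc(P_A^k)=O(m\,k^{1/2+3\eps}\sqrt N)$.
\end{corollary}

For most sets $A$ this is nearly optimal. The case $k=1$ of the next proof is the rounding argument of Rothvo\ss~\cite{Roth}, which was applied to polygons in~\cite{FRT}. For larger $k$, we first fix all factors but one so as to make the factorization sparse.

\begin{proposition}\label{prop:lower}
Let $A$ be a uniformly random set of addresses. With probability tending to $1$ as $m\to\infty$,
\[
\xc(P_A^k)\ge\tfrac1{20}\sqrt{kN/m}\qquad\text{for all }1\le k\le\sqrt N .
\]
\end{proposition}

\begin{proof}
With probability tending to $1$, the complement $B$ of $A$ has at least $N/3$ elements. Assume this. Fix $k$, put $M=\lfloor\frac1{20}\sqrt{kN/m}\rfloor\le N$, and suppose that $\xc(P_A^k)\le M$. By Yannakakis' theorem there are vectors $\alpha(v),\beta(i,t)\in\RR^M_{\ge0}$ with
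\[
\ell_t(v_i)=\langle\alpha(v),\beta(i,t)\rangle
\]
for all vertices $v=(v_1,\dots,v_k)$ of $P_A^k$, all $i$ and all $t\in B$. Scale each coordinate of $\alpha$ to have maximum $1$; if it vanishes identically, set that coordinate of $\beta$ to zero. Then all entries of $\beta$ are at most $N^2$.

Choose $t_1,\dots,t_k\in B$ independently and uniformly. Say that $i$ \emph{hits} the coordinates in the support of $\beta(i,t_i)$. At most $M$ coordinates are hit by exactly one index. So we can fix an index $i$, and all $t_{i'}$ with $i'\ne i$, such that the expected number of coordinates hit by $i$ alone is at most $M/k$.

For $i'\ne i$, fix $v_{i'}$ on the edge $\ell_{t_{i'}}=0$. Then $\alpha(v)$ vanishes in every coordinate hit by some $i'\ne i$, whatever $v_i$ is. Setting these coordinates of $\beta(i,t)$ to zero, we obtain
\[
\ell_t(x)=\langle\alpha(x),\beta(t)\rangle\qquad\text{for all vertices $x$ of $P_A$ and all $t\in B$},
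\]
where the supports of the $\beta(t)$ have average size at most $M/k$. Hence they have size at most $2M/k$ on a set $B'\subseteq B$ with at least $N/6$ elements.

Among the vectors $\beta(t)$ with $t\in B'$, choose a basis $\beta(u_1),\dots,\beta(u_r)$ of their span that has maximal volume. By Cramer's rule, each $t\in B'$ satisfies $\beta(t)=\sum_j\kappa_j\beta(u_j)$ with $|\kappa_j|\le1$. Then $\ell_t=\sum_j\kappa_j\ell_{u_j}$ at the vertices of $P_A$, and hence everywhere. Round the entries of $\beta(u_j)$ down to multiples of $N^{-5}$, and call the result $\tilde\beta_j$. Let $A^*$ be the set of addresses $t$ for which some $\alpha\in[0,1]^M$ satisfies
\[
\big|\ell_{u_j}(\pi(z(t)))-\langle\alpha,\tilde\beta_j\rangle\big|\le N^{-4}\qquad(1\le j\le r).
\]
Then $A\subseteq A^*$. Moreover $A^*$ is disjoint from $B'$, since a common element $t$ would give
\[
-\frac1{4N^2}=\ell_t(\pi(z(t)))\ge\langle\alpha,\beta(t)\rangle-2rN^{-4}\ge-2N^{-3}.
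\]

The set $A^*$ is determined by the list of pairs $(u_j,\tilde\beta_j)$, which we pad to length $M$ by repetition. A vector $\tilde\beta_j$ is specified by at most $2M/k$ choices of a position and a value, each with at most $N^9$ possibilities. So there are at most
\[
N^{M(1+18M/k)}=2^{mM+18mM^2/k}\le2^{N/10}
\]
lists. A fixed set that omits at least $N/6$ addresses contains $A$ with probability at most $2^{-N/6}$. Summing over all lists and all $k$ gives a total of at most $\sqrt N\,2^{-N/15}$, which tends to zero.
\end{proof}

\begin{theorem}\label{thm:powers}
For every $\eps>0$ there is a $\gamma>0$ such that, for arbitrarily large $n$, some $n$-gon $P$ satisfies
\[
k^{1/2-\eps}\xc(P)\le\xc(P^k)\le k^{1/2+\eps}\xc(P)
\qquad\text{whenever }(\log n)^{1/\gamma}\le k\le n^{\gamma}.
\]
\end{theorem}

\begin{proof}
We may assume that $\eps\le\frac1{10}$. Take $P=P_A$ with $A$ as in Proposition~\ref{prop:lower}, so that $2N\le n\le3N$. Combine that proposition with Corollary~\ref{cor:one}, and with Corollary~\ref{cor:upper} for $\eps/4$. For some constants $C$ and $\gamma_0>0$ we get
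\[
\frac{k^{1/2}}{Cm^{3/2}}\le\frac{\xc(P^k)}{\xc(P)}\le Cm^{3/2}k^{1/2+3\eps/4}
\qquad(m\le k\le N^{\gamma_0}).
\]
If $\gamma$ is small and $m$ is large, every $k$ in the stated range lies in this one and satisfies $Cm^{3/2}\le k^{\eps/4}$.
\end{proof}

\section{The extension complexity of products of few factors}

Theorem~\ref{thm:powers} needs many factors in order to absorb the logarithms. We can remove this restriction if the factors are allowed to have higher dimension.

\begin{theorem}\label{thm:few}
For every integer $r\ge2$ and every $\eps>0$ there is a polytope $Q$, a power of a polygon, with $\xc(Q^r)\le(\sqrt r+\eps)\xc(Q)$. In particular, $\xc(Q\times Q)<1.42\xc(Q)$ for some $Q$.
\end{theorem}

\begin{proof}
Choose $\eta>0$ with $r^{1/2+\eta}\le\sqrt r+\eps$, and apply Theorem~\ref{thm:powers} with $\eta$. For large $n$, its range contains a number $k=r^J$ with $J\ge1$. Put $Q_j=P^{r^j}$, so that $Q_{j+1}=Q_j^r$. Then
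\[
\prod_{j=0}^{J-1}\frac{\xc(Q_j^r)}{\xc(Q_j)}=\frac{\xc(P^k)}{\xc(P)}\le\big(r^{1/2+\eta}\big)^J,
\]
and one of the $J$ factors is at most $r^{1/2+\eta}$.
\end{proof}

Proposition~\ref{prop:lower} shows that the exponent $1/2$ is the right one for our polygons. It gives no bound for other polytopes.

\begin{question}
The infimum of $\xc(Q\times Q)/\xc(Q)$ over all polytopes of positive dimension lies between $1$ and $\sqrt2$. Is it greater than $1$?
\end{question}

Our table stores bits, and the decoder of Lemma~\ref{lem:decode} depends on this.

\begin{question}
Does $\xc(P^k)=\Omega(k\xc(P))$ hold for polygons $P$ whose vertex coordinates are algebraically independent?
\end{question}

\end{document}
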